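# The many-particle limit of dislocation wall dynamics and its breakdown at the scale $n/\log n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gradient flow of $n$ particles of two species on an interval, which repel each other over distances of order $1/\alpha_n$. The main example is a pile-up of positive and negative dislocation walls. For $1\ll\alpha_n\ll n$ the energy is known to $\Gamma$-converge to a local functional, but the limit of the dynamics was open.

We prove that for $1\ll\alpha_n\ll n/\log n$, and for all initial data of bounded energy, the particle densities converge along subsequences to solutions of the expected degenerate cross-diffusion system. This range is sharp. For $\alpha_n\ge C_0n/\log n$ the two species can lock into an alternating lattice which withstands the applied load, and the limit violates the equation. The convergence proof rests on a Riccati equation for the complexified force field.

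## 1. Introduction

Continuum models of plasticity replace many dislocations by a few densities, and one wants to know when this replacement is correct. Pile-ups of positive and negative dislocation walls are a basic test case. Van Meurs [vM18] proved $\Gamma$-convergence of their energy in three regimes of the interaction range, and convergence of the dynamics when this range is fixed. He left open the dynamics in the intermediate regime, where the range shrinks but contains many walls. This is the regime of the density model proposed in [DPG15].

We determine when that model is the many-particle limit. It is so in all of the intermediate regime except for a logarithmic window (Theorem 1.1), and in that window it fails (Theorem 1.2).

### 1.1. The particle system

Consider $n^\pm$ particles of sign $\pm$, with $n^++n^-\le n$, at positions $0\le x_1^\pm<\dots<x_{n^\pm}^\pm\le1$. Their energy is

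$$E_n=\frac{\alpha_n}{n^2}\Big[\sum_{s=\pm}\sum_{j<i}V\big(\alpha_n(x_i^s-x_j^s)\big)+\sum_{i,j}W\big(\alpha_n(x_i^+-x_j^-)\big)\Big]+\frac{\gamma_n^2}{n}\Big[\sum_ix_i^++\sum_i(1-x_i^-)\Big].\tag{1.1}$$

We call the first part $E_n^{\rm int}$. The second part is the applied load, and we always assume $\gamma_n\to\gamma\in[0,\infty)$. The potential $V$ has a logarithmic singularity, and $W$ is smooth and non-convex; see §2. The particles move by

$$\dot x^n=-n\nabla E_n(x^n),\tag{1.2}$$

with impenetrable barriers at $0$ and $1$. We set $\mu_n^\pm=\frac1n\sum_i\delta_{x_i^\pm}$ and $\mu_n=(\mu_n^+,\mu_n^-)$.

Let $c_V=\int_{\mathbb R}V$ and $c_W=\int_{\mathbb R}W$. For dislocation walls and $1\ll\alpha_n\ll n$, the $\Gamma$-limit found in [vM18, Thm. 1.1] is

$$E(\rho)=\int_0^1\Big(\Pi(\rho^+,\rho^-)+\gamma^2x\rho^++\gamma^2(1-x)\rho^-\Big)dx,\qquad\Pi(u,v)=\frac{c_V}2(u^2+v^2)+c_Wuv.\tag{1.3}$$

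Its formal Wasserstein gradient flow is the cross-diffusion system

$$\partial_t\rho^\pm=\partial_x\Big(\rho^\pm\,\partial_x\big(c_V\rho^\pm+c_W\rho^\mp\pm\gamma^2x\big)\Big)\quad\text{in }(0,1),\qquad\text{with no flux at }0\text{ and }1.\tag{1.4}$$

### 1.2. Connection to the literature

For one species, the limit is the porous medium equation throughout the intermediate regime; see [Oel90], the recent work [PM26], and [vMM14] for walls. For two species with $W=-V$ and annihilation, a comparison principle gives the limit in several scaling regimes [vM23]. The convexity and comparison arguments used for walls in these works are not available for (1.1).

Systems such as (1.4) have been derived from stochastic particles [CDJ19, CG26] and from nonlocal continuum equations [BE23, DHPP24]. The latter derivations get compactness from the entropy $\int\rho\log\rho$. It is infinite for particles, an obstacle pointed out in [BE23]. We know of no earlier derivation of (1.4) with $c_W\neq0$ from deterministic particles in which $\alpha_n$ may grow like a power of $n$.

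On the negative side, [vM18] argues for non-convergence when $\alpha_n/n$ is a large constant, relying on a conjecture supported by simulations. In [GvMPS20], short dipoles give a counterexample for attractive interactions.

### 1.3. Theorem 1.1: evolutionary convergence

Solutions of (1.4) are defined in Definition 3.1. Initial data with $\mu_n(0)\rightharpoonup\rho_\circ$ are *well prepared* if $E_n(x^n(0))\to E(\rho_\circ)$.

**Theorem 1.1.** *Let $V,W$ satisfy Assumption 2.1, and let*

$$1\ll\alpha_n\ll\frac n{\log n}.\tag{1.5}$$

*Let $x^n$ solve (1.2), with $\sup_nE_n(x^n(0))<\infty$ and $\mu_n(0)\rightharpoonup\rho_\circ$.*

*(a) Every subsequence has a further subsequence along which $\mu_n(t)\rightharpoonup\rho(t)$ for all $t\ge0$ and $E_n(x^n(t))\to E(\rho(t))$ for a.e. $t$, where $\rho$ solves (1.4) with $\rho(0)=\rho_\circ$. The energy inequality (3.3) holds for a.e. $0<t_1<t_2$. For well-prepared data it also holds for $t_1=0$ and a.e. $t_2$.*

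*(b) Suppose that the data are well prepared and that (1.4) has a strictly positive Lipschitz solution $\bar\rho$ on $[0,T]\times[0,1]$ with $\bar\rho(0)=\rho_\circ$. Then the whole sequence $\mu_n(t)$ converges to $\bar\rho(t)$ for all $t\le T$.*

*(c) For every sequence $t_n\to\infty$, $\mu_n(t_n)$ converges to the unique minimiser of $E$ among pairs with the same masses as $\rho_\circ$.*

Parts (a) and (c) allow vacuum and any initial ordering of the two species. In particular, for $\gamma=0$, fully separated species always end up with constant densities. This is the mixing observed numerically in [DPG15] for $\alpha_n=C\sqrt n$.

### 1.4. Theorem 1.2: non-convergence

Let $\rho_{\rm mix}=(\frac12,\frac12)$.

**Theorem 1.2.** *Let $V$ and $W=W_a$ be the wall potentials (2.1), with $0\le a\le1$. There is $C_0=C_0(a)$ with the following property. If*

$$C_0\frac n{\log n}\le\alpha_n=O(n),$$

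*then for all large $n$ there are $n^\pm$ with $n^++n^-=n$ and a local minimiser $x^n$ of $E_n$ such that $\mu_n\rightharpoonup\rho_{\rm mix}$. If $\alpha_n/n$ converges, then $E_n(x^n)$ converges to the value of the $\Gamma$-limit at $\rho_{\rm mix}$.*

Local minimisers are stationary for (1.2), whereas for $\gamma>0$ constant positive densities are not stationary for (1.4). This gives an exact criterion.

**Corollary 1.3.** *Consider the wall potentials.*

*(i) Let $\gamma>0$ and $1\ll\alpha_n\ll n$. The conclusion of Theorem 1.1(a) holds for all well-prepared data with $n^++n^-\le n$ if and only if $\alpha_n\ll n/\log n$.*

*(ii) Let $\alpha_n/n\to\alpha$ for any $\alpha>0$. If $\gamma$ is large enough, then there are well-prepared stationary solutions of (1.2) at whose limit the $\Gamma$-limit has positive Wasserstein slope.*

### 1.5. Comments on the proofs

*The threshold.* Heuristically, two interlaced lattices resist sliding with a force of order $\alpha_ne^{-cn/\alpha_n}$. This is comparable to the load when $\alpha_n\sim n/\log n$. A convergence proof up to the threshold therefore needs exponential accuracy in $n/\alpha_n$.

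*Theorem 1.1.* This accuracy comes from a Riccati equation for the force field continued into the complex plane. Integrating it in the imaginary direction damps the discreteness exponentially. The equation is a version of the classical one of Stieltjes [Sze75, §6.7] and of the loop equation of random matrix theory [Joh98]. From that field we also take the square-root formula for equilibrium densities [DKM98] and the inversion of the linearised operator [BFG15]. The new ingredients are a Liouville theorem for two species (Lemma 4.3) and a local Darcy law (Lemma 4.4). Part (b) is a relative energy argument; compare [LM23].

*Theorem 1.2.* The mechanism is the pinning of commensurate phases known from the Frenkel–Kontorova model, and our cut-and-paste argument is in the spirit of [AL83]. We obtain the energy barrier by making the one-dimensional linear programming bound of Cohn and Kumar [CK07, §9] quantitative.

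### 1.6. Discussion

For $n/\log n\ll\alpha_n\ll n$ the $\Gamma$-limit is the same strictly convex functional (1.3) as in the rest of the intermediate regime, yet it does not determine the dynamics. We do not identify the correct evolution in this window. Nor do we prove uniqueness for (1.4) in the presence of vacuum, which is why part (a) is stated along subsequences.

In §2 and §3 we fix the setting and state the key static result, Proposition 3.2. It is proved in §4. Theorem 1.1 is proved in §5, and Theorem 1.2 and Corollary 1.3 in §6. The appendix contains the linear programming bound.

## 2. Assumptions and application to dislocation walls

We write $\hat g(k)=\int g(r)e^{-ikr}dr$, $f=-V'$ and $w=-W'$.

**Assumption 2.1.** The functions $V\in C^1(\mathbb R\setminus\{0\})$ and $W\in C^1(\mathbb R)$ are even and integrable, and:

1. $f>0$ and $w\ge0$ on $(0,\infty)$.
2. For some $\eta,\vartheta>0$, the functions $f(z)-1/z$ and $w(z)$ extend holomorphically to a neighbourhood of the strip $|\operatorname{Im}z|\le4\eta$. In this strip, $|f|+|w|\le Ce^{-\vartheta|\operatorname{Re}z|}$ for $|\operatorname{Re}z|\ge1$.
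3. $\hat V>|\hat W|$ on $\mathbb R$.

In particular $V>0$, $W\ge0$ and $c_V>c_W\ge0$. Shifting the contour in $\hat f=-ik\hat V$ shows that $k\hat V(k)\to\pm\pi$ and $k\hat W(k)\to0$ as $\operatorname{Re}k\to\pm\infty$, uniformly for $|\operatorname{Im}k|\le\vartheta/2$. Hence we can fix $\theta>0$ with $6\theta\le\vartheta$, $8\eta\theta\le\pi$ and

$$|\hat V(k)\pm\hat W(k)|\ge\frac c{1+|k|}\qquad\text{for }|\operatorname{Im}k|\le3\theta.\tag{2.1a}$$

The potentials of dislocation walls are, for $0\le a\le1$,

$$V(r)=r\coth r-\log|2\sinh r|,\qquad W_a(r)=\frac12\log\big(2(\cosh2r+a)\big)-\frac{r\sinh2r}{\cosh2r+a}.\tag{2.1}$$

Here $f(r)=r/\sinh^2r$ and $w(r)=2r(1+a\cosh2r)/(\cosh2r+a)^2$, which gives conditions 1 and 2. For condition 3, write $a=-\cos\varphi$ and $k_m(r)=(2|r|+1/m)e^{-2m|r|}$. Then

$$V=\sum_{m\ge1}k_m,\qquad W_a=-\sum_{m\ge1}\cos(m\varphi)\,k_m,\qquad\hat k_m(k)=\frac{32m^2}{(4m^2+k^2)^2}>0.$$

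In §6 we also use that $(V-W_a)''>0$ on $(0,\infty)$; see [vM18, Prop. 2.1(iii) and its proof].

## 3. Notation and functional framework

We identify a sign $s$ with $\pm1$. The symbol $\rightharpoonup$ denotes narrow convergence on $[0,1]$. After ordering all particles, $V_{ij}$ stands for $V$ if particles $i$ and $j$ have the same sign, and for $W$ otherwise.

For fixed $n$, the energy $E_n$, extended by $+\infty$, is lower semicontinuous and semiconvex. It therefore has a unique gradient flow [Bre73], which is what (1.2) means. For a.e. $t$, particles in $(0,1)$ satisfy (1.2), particles at a barrier have velocity zero, and

$$E_n(x^n(t_2))+\int_{t_1}^{t_2}\frac1n|\dot x^n|^2dt=E_n(x^n(t_1)).\tag{3.1}$$

For a pair of densities $\rho$, set $p^s=c_V\rho^s+c_W\rho^{-s}$ and $q^s=p^s+s\gamma^2x$. We call $\rho$ *regular* if each $\rho^s$ is bounded and continuous on $(0,1)$ and $p^s\in H^1_{\rm loc}(\{\rho^s>0\})$. In that case we define

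$$j^s=-\rho^s\partial_xq^s,\qquad\mathcal D(\rho)=\sum_s\int\rho^s|\partial_xq^s|^2.$$

Products with $\rho^s$ are understood to vanish on $\{\rho^s=0\}$.

**Definition 3.1.** A *solution* of (1.4) is a narrowly continuous curve of pairs of non-negative $L^2$ densities such that $\rho(t)$ is regular for a.e. $t$, $\mathcal D(\rho)$ is integrable in time, and

$$\int_0^1\varphi\rho^s\,dx\,\Big|_0^t=\int_0^t\!\!\int_0^1\big(\rho^s\partial_t\varphi+j^s\partial_x\varphi\big)\qquad\text{for all }t>0,\ \varphi\in C^1([0,t]\times[0,1]).\tag{3.2}$$

The energy inequality reads

$$E(\rho(t_2))+\int_{t_1}^{t_2}\mathcal D(\rho)\,dt\le E(\rho(t_1)).\tag{3.3}$$

For a particle configuration, let $v_i^s=-n\,\partial E_n^{\rm int}/\partial x_i^s$ and

$$J_n^s=\frac1n\sum_{0<x_i^s<1}v_i^s\,\delta_{x_i^s},\qquad D_n=\frac1n\sum_s\sum_{0<x_i^s<1}|v_i^s|^2.$$

**Proposition 3.2.** *Suppose that Assumption 2.1 and (1.5) hold. Consider configurations with $E_n+D_n\le C$ and $\mu_n\rightharpoonup\rho$. Then $\rho$ is regular, $E_n\to E(\rho)$, and $J_n^s\rightharpoonup-\rho^s\partial_xp^s$.*

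We will use that $\int|dJ/d\mu|^2d\mu=\sup_{\varphi\in C([0,1])}\int(2\varphi\,dJ-\varphi^2d\mu)$ is jointly lower semicontinuous in $(J,\mu)$ under narrow convergence.

## 4. Proof of Proposition 3.2

### 4.1. Rescaling and a priori bounds

We drop the index $n$ where possible. Put $L=n/\alpha$, $y_i^s=\alpha x_i^s\in[0,\alpha]$ and $\nu^s=L^{-1}\sum_i\delta_{y_i^s}$. The total mass of $\nu^++\nu^-$ is at most $\alpha$. The force on a particle of sign $s$ at $y$ is

$$F^s(y)=\int_{y'\ne y}f(y-y')\,d\nu^s(y')+\int w(y-y')\,d\nu^{-s}(y').$$

Since $v_i^s=\alpha F^s(y_i^s)$, we have

$$\sum_s\int_{(0,\alpha)}|F^s|^2d\nu^s=D_n/\alpha\le C/\alpha.\tag{4.1}$$

The stress at $y$ is

$$S(y)=-L^{-2}\sum_{y_i\le y<y_j}V_{ij}'(y_j-y_i)=-\sum_s\int_{[0,y]}F^sd\nu^s.\tag{4.2}$$

The second equality holds because $f$ and $w$ are odd. Every term of the first sum contributes non-negatively. We also set

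$$\phi(y)=\sum_s\int e^{-\theta|y-y'|}|F^s(y')|\,d\nu^s(y').$$

**Lemma 4.1.**

*(i) $S\le C$, and $|S(y)-S(y')|^2\le C(1+|y-y'|)/\alpha$ for $y,y'\in(0,\alpha)$.*

*(ii) An interval of length $r\le1$ contains at most $1+CL\sqrt r$ particles of each sign.*

*(iii) $\phi(y)\le\phi_0(y)+Ce^{-\theta\operatorname{dist}(y,\{0,\alpha\})}$, where $\|\phi_0\|_\infty^2+\|\phi_0\|_2^2\le C/\alpha$.*

*Proof.* Let $m_k^s=\nu^s([k,k+1))$. We have

$$\alpha E_n^{\rm int}=L^{-2}\sum_{i<j}V_{ij}(y_j-y_i)\ge\frac{V(1)}2\sum_{k,s}m_k^s\Big(m_k^s-\frac1L\Big),$$

so $\sum_{k,s}(m_k^s)^2\le C\alpha$. The functions $rf(r)$ and $rw(r)$ are bounded and decay exponentially. Integrating (4.2) therefore gives $\int S\le C\sum_{k,s}(m_k^s)^2\le C\alpha$. By (4.1), (4.2) and Cauchy–Schwarz, the oscillation of $S$ on $(0,\alpha)$ is at most $C$. Hence $S\le C$.

If an interval $I$ with $|I|\le1$ contains $k$ particles of one sign, then $C|I|\ge\int_IS\ge ck(k-1)/L^2$, because $rf(r)\ge c$ on $(0,1]$. This proves (ii). The rest of (i) follows from (4.1) and (ii).

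For (iii), let $\phi_0$ be the contribution to $\phi$ of the particles in $(0,\alpha)$. By (ii),

$$\phi_0(y)^2\le C\sum_s\int_{(0,\alpha)}e^{-\theta|y-y'|}|F^s|^2d\nu^s,$$

and (4.1) gives both bounds on $\phi_0$. Particles at $0$ have $F^s\le0$, so their total of $|F^s|/L$ equals $S(0)\le C$. The other barrier is treated in the same way. ∎

### 4.2. The Riccati equation

For $0<|\operatorname{Im}z|<4\eta$, define

$$M^s(z)=\int f(z-y)\,d\nu^s(y)+\int w(z-y)\,d\nu^{-s}(y),\qquad G^s(z)=2\int f(z-y)F^s(y)\,d\nu^s(y),$$

$$Q^s=(M^s)^2+L^{-1}(M^s)'-G^s.\tag{4.3}$$

All three functions commute with complex conjugation. By Lemma 4.1, for $\varepsilon\le|\operatorname{Im}z|\le3\eta$,

$$|M^s|+|(M^s)'|\le C_\varepsilon,\qquad|G^s|+|(G^s)'|\le C_\varepsilon\,\phi(\operatorname{Re}z).\tag{4.4}$$

**Lemma 4.2.** *$Q^s$ extends holomorphically across the real axis, and $|Q^s|\le C$ for $|\operatorname{Im}z|\le3\eta$.*

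*Proof.* The only possible poles are at the particles $y$ of sign $s$. Since $f(z)-1/z$ is odd, near such a point

$$M^s(z)=\frac1{L(z-y)}+F^s(y)+O(z-y),\qquad G^s(z)=\frac{2F^s(y)}{L(z-y)}+O(1).$$

The double and simple poles in (4.3) thus cancel. Moreover, $Q^s$ decays as $|\operatorname{Re}z|\to\infty$. The bound follows from (4.4) on $|\operatorname{Im}z|=3\eta$ and the maximum principle. ∎

### 4.3. Local equilibrium

Let $\mathcal I=[\sqrt\alpha,\alpha-\sqrt\alpha]$, and let $\mathbb V$ be the matrix kernel with diagonal entries $V$ and off-diagonal entries $W$.

**Lemma 4.3 (Liouville theorem).** *For any points $y_n\in\mathcal I$, the translates $\nu^s(y_n+\cdot)$ have a subsequence which converges vaguely to $r^s\,dy$, with constants $r^\pm\ge0$.*

*Proof.* Translate $y_n$ to $0$. By Lemma 4.1(ii) we may assume that $\nu^s$ converges vaguely to some $\nu^s_\infty$. Then $M^s$ converges, locally uniformly off the real axis, to the corresponding transform $M^s_\infty$ of the limit measures. By (4.4) and Lemma 4.1(iii), $G^s$ and $L^{-1}(M^s)'$ tend to $0$ there. Lemma 4.2 and Montel's theorem give

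$$(M^s_\infty)^2=Q_\infty^s,$$

where $Q_\infty^s$ is bounded and holomorphic in $|\operatorname{Im}z|<3\eta$ and real on $\mathbb R$.

Near any real point, $M^s_\infty$ is the Cauchy transform of a restriction of $\nu_\infty^s$ plus a holomorphic function which is real on $\mathbb R$. Since $M_\infty^s$ is bounded, $\nu_\infty^s$ has a bounded density $r^s$. With $r=(r^+,r^-)$, the Plemelj formula gives

$$M_\infty^s(y+i0)=-\big((\mathbb V*r)^s\big)'(y)-i\pi r^s(y)\quad\text{for a.e. }y.$$

The square of this quantity is real. Therefore

$$\pi r^s=\sqrt{(-Q^s_\infty)_+},\qquad r^s\,\big((\mathbb V*r)^s\big)'=0\quad\text{a.e.}$$

As $Q_\infty^s$ is real analytic, $\sigma:=r'$ lies in $L^p_{\rm loc}$ for every $p<2$. Since $\sigma^s=0$ a.e. on $\{r^s=0\}$, we obtain $\sigma\cdot(\mathbb V*r)'=0$ a.e.

Let $\chi=\chi_0(\cdot/R)$, where $\chi_0\in C_c^\infty$ equals $1$ near $0$. Writing $2\chi(x)\chi(y)=\chi(x)^2+\chi(y)^2-(\chi(x)-\chi(y))^2$ and integrating by parts, we find

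$$\int\chi\sigma\cdot\mathbb V*(\chi\sigma)=\int\chi^2\sigma\cdot(\mathbb V*r)'-\frac12\iint r(x)\cdot\partial_x\partial_y\Big[(\chi(x)-\chi(y))^2\,\mathbb V(x-y)\Big]r(y)\,dx\,dy.$$

To justify this, first multiply $r$ by a wide cut-off, and then remove it using the exponential decay of $\mathbb V$.

The first term on the right vanishes. The kernel in the second term is bounded by $R^{-2}$ times a fixed integrable function of $x-y$, and it vanishes unless $x$ or $y$ lies in $\operatorname{supp}\chi$. That term is thus $O(1/R)$. By Assumption 2.1(3) and (2.1a), the left-hand side is at least $c\|\chi\sigma\|^2_{H^{-1/2}}$. Letting $R\to\infty$ gives $\sigma=0$. ∎

With $\zeta(y)=\pi^{-1/2}e^{-y^2}$, define the local densities, pressures and energy by

$$\varrho^s=\zeta*\nu^s,\qquad P^s=\zeta*(V*\nu^s+W*\nu^{-s}),\qquad e(y)=L^{-2}\sum_{y_i\in[y,y+1)}\sum_{j>i}V_{ij}(y_j-y_i).$$

By Lemma 4.1(ii), all three are bounded by $C$, and pairs at distance at most $r\le\frac12$ contribute at most $C\sqrt r\,|\log r|$ to $e$.

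We claim that, uniformly in $y\in\mathcal I$ and for every fixed $R$,

$$M^s(y'+it)=-i\pi\varrho^s(y)+o(1),\qquad\varrho^s(y')=\varrho^s(y)+o(1)\qquad\Big(|y'-y|\le R,\ \frac\eta4\le t\le3\eta\Big),\tag{4.5}$$

$$P^s=c_V\varrho^s+c_W\varrho^{-s}+o(1),\qquad S=\Pi(\varrho)+o(1),\qquad e=\Pi(\varrho)+o(1).\tag{4.6}$$

Indeed, if one of these failed along a sequence $y_n$, we could apply Lemma 4.3 and evaluate both sides at constant densities. For $M^s$, use $\int f(z-y)\,dy=-i\pi$ and $\int w(z-y)\,dy=0$ when $0<\operatorname{Im}z\le3\eta$.

For $S$, Lemma 4.1(i) lets us pass to its average over $[y,y+1]$. This average is a double integral of bounded, exponentially decaying kernels which are continuous off the diagonal. Its limit is computed from $\int_0^\infty rf=c_V/2$ and $\int_0^\infty rw=c_W/2$.

### 4.4. Darcy's law where both species are present

The errors in (4.6) are too large to give information on gradients, which are of order $1/\alpha$. The next lemma supplies this information.

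**Lemma 4.4.** *Fix $\delta>0$. Let $I\subset\mathcal I$ be an interval on which $\varrho^\pm\ge\delta$, and set*

$$\omega(y)=e^{-\theta\operatorname{dist}(y,\mathbb R\setminus I)}+\phi(y)+e^{-\delta\eta L}.$$

*Then, for large $n$, we have on $I$*

$$|(P^s)'|\le C_\delta\,\omega,\qquad\big|\varrho^s(P^s)'+\zeta*(F^s\nu^s)\big|\le o(1)\,\omega.$$

*The constant $C_\delta$ and the rate $o(1)$ do not depend on $I$.*

*Proof.* Constants may depend on $\delta$. Note that $\omega(y')\le e^{\theta|y-y'|}\omega(y)$, and that $\omega\ge1$ outside $I$. Define

$$K=1+\max_s\sup_{\eta\le\operatorname{Im}z\le3\eta}\frac{|(M^s)'(z)|}{\omega(\operatorname{Re}z)}.$$

This number is finite, and the main task is to show that $K\le C$. In Steps 1–3 we fix $s$ and omit it.

*Step 1: a bound on $Q'$.* Differentiating (4.3) gives

$$L^{-1}M''+2MM'=Q'+G'.\tag{4.7}$$

By (4.4) and Cauchy's estimate for $M''$, we have $|Q'(z)|\le CK\omega(\operatorname{Re}z)$ on $|\operatorname{Im}z|=2\eta$. Apply the maximum principle to $Q'(z)/\cosh(\theta(z-y))$, for each real $y$. This extends the bound to the strip $|\operatorname{Im}z|\le2\eta$.

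*Step 2: a bound closer to the real axis.* Let $y\in I$ and $u(t)=M'(y+it)$ for $\eta/4\le t\le\eta/2$. By (4.7),

$$\dot u=-2iLMu+iL(Q'+G').$$

By (4.5), $\operatorname{Re}(-2iLM)=2L\operatorname{Im}M\le-4\delta L$. Since $|u(\eta/4)|\le C$, Duhamel's formula gives

$$|M'(y+i\eta/2)|\le Ce^{-\delta\eta L}+CK\omega(y)\le CK\omega(y).\tag{4.8}$$

For $y\notin I$, the final bound follows directly from (4.4).

*Step 3: linearisation.* Fix $y_0\in I$. Call $\xi$ *admissible* if it is holomorphic near the strip $|\operatorname{Im}z|\le\eta/2$ and satisfies $|\xi(z)|\le Ce^{-3\theta|\operatorname{Re}z-y_0|}$ there. Let $\Gamma_\pm=\mathbb R\pm i\eta/2$, oriented from left to right. The average of the integrals over $\Gamma_\pm$ is a principal value on $\mathbb R$, so

$$\Lambda^s(\xi):=\frac12\Big(\int_{\Gamma_+}+\int_{\Gamma_-}\Big)\xi M^s\,dz=\int(V*\xi)'\,d\nu^s+\int(W*\xi)'\,d\nu^{-s}.$$

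Write $M(y_0+i\eta/2)=\kappa-i\pi\bar r$ with $\kappa,\bar r$ real. By (4.5), $\kappa=o(1)$ and $\bar r=\varrho(y_0)+o(1)$. On $\Gamma_\pm$, put $N=M-(\kappa\mp i\pi\bar r)$. Then

$$M^2=\mp2\pi i\bar rM+(\pi^2\bar r^2+\kappa^2)+N(N+2\kappa).$$

Apply $\int_{\Gamma_+}-\int_{\Gamma_-}$ to the product of $\xi$ and (4.3). The term $Q$ drops out by Lemma 4.2, and so does the constant $\pi^2\bar r^2+\kappa^2$. By the residue theorem, $\xi G$ gives $-4\pi i\int\xi F\,d\nu$. We obtain

$$4\pi i\Big(\bar r\Lambda(\xi)-\int\xi F\,d\nu\Big)=\Big(\int_{\Gamma_+}-\int_{\Gamma_-}\Big)\xi\,\Big[N(N+2\kappa)+L^{-1}M'\Big]dz.$$

By (4.8), $|N|+|M'|\le CK\omega(y_0)e^{\theta|\operatorname{Re}z-y_0|}$ on $\Gamma_\pm$. The factor $N+2\kappa$ is bounded, and by (4.5) it is $o(1)$ on bounded sets of $\operatorname{Re}z-y_0$. Hence

$$\Big|\bar r\Lambda(\xi)-\int\xi F\,d\nu\Big|\le o(1)K\omega(y_0),\qquad|\Lambda(\xi)|\le\big(C+o(1)K\big)\omega(y_0).\tag{4.9}$$

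The second bound uses $\bar r\ge\delta/2$ and $|\int\xi F\,d\nu|\le C\phi(y_0)$.

*Step 4: closing the estimate.* Fix a sign $s_0$ and a point $z_0=y_0+it$ with $\eta\le t\le3\eta$. Let $g^{s_0}(y)=f(z_0-y)$ and $g^{-s_0}(y)=w(z_0-y)$. These functions are holomorphic for $|\operatorname{Im}y|\le3\eta/4$ and decay at rate $\vartheta$. After translating $y_0$ to $0$, we thus have

$$|\hat g^\pm(k)|\le Ce^{-3\eta|\operatorname{Re}k|/4}\qquad\text{for }|\operatorname{Im}k|\le3\theta.$$

By (2.1a), the Fourier transform solves $\mathbb V*\xi=-g$. Inversion along $\operatorname{Im}k=\pm3\theta$ shows that both components $\xi^\pm$ are admissible, with uniform constants. Moreover,

$$(M^{s_0})'(z_0)=-\sum_s\int(g^s)'\,d\nu^s=\Lambda^+(\xi^+)+\Lambda^-(\xi^-).$$

So (4.9) gives $|(M^{s_0})'(z_0)|\le(C+o(1)K)\omega(y_0)$. Over points outside $I$, the ratio in the definition of $K$ is at most $C$ by (4.4). Therefore $K\le C+o(1)K$, and $K\le C$ for large $n$.

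Finally, take $\xi=\zeta(\cdot-y_0)$ in (4.9). Since $\Lambda^s(\xi)=-(P^s)'(y_0)$, both assertions follow. ∎

By (1.5), $L/\log n\to\infty$, and therefore

$$\alpha e^{-\delta\eta L}\to0\qquad\text{for every }\delta>0.\tag{4.10}$$

This is the only place where we need more than $\alpha\ll n$.

### 4.5. Conclusion of the proof

Set $\rho_n^s(x)=\varrho^s(\alpha x)$. This is a mollification of $\mu_n^s$ at scale $1/\alpha$.

*Step 1: compactness.* Suppose that $\rho_n^\pm\ge\delta$ on an interval $[x_n,x_n']$ which stays in a compact subset of $(0,1)$. Fix $R$. By (4.5), Lemma 4.4 applies for large $n$, with $\delta/2$ and $I=[\alpha x_n-R,\alpha x_n'+R]$. By Lemma 4.1(iii) and (4.10),

$$\int_{\alpha x_n}^{\alpha x_n'}\omega\le Ce^{-\theta R}+C|x_n'-x_n|^{1/2}+o(1).$$

Using (4.6) and $c_V>c_W$, and letting $R\to\infty$ after $n\to\infty$, we get

$$|\rho_n(x_n')-\rho_n(x_n)|\le C_\delta|x_n'-x_n|^{1/2}+o(1).\tag{4.11}$$

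Now let $x_n$ and $x_n'$ be arbitrary sequences converging to the same point of $(0,1)$. Suppose that, along a subsequence, $\rho_n(x_n)\to r$ and $\rho_n(x_n')\to r'\ne r$. By Lemma 4.1(i) and (4.6), $\Pi(\rho_n)$ converges to a constant uniformly between $x_n$ and $x_n'$. Hence $\Pi(r)=\Pi(r')>0$, and $r,r'$ have different polar angles.

Choose two angles $\beta_1<\beta_2$ strictly between them. By continuity, there is a subinterval on which the angle of $\rho_n$ stays in $[\beta_1,\beta_2]$ and passes from one endpoint to the other. On this subinterval both components of $\rho_n$ are bounded below, which contradicts (4.11).

By the Arzelà–Ascoli argument, $\rho_n$ converges locally uniformly on $(0,1)$ to a bounded continuous function. Lemma 4.1(ii) excludes concentration at the barriers, so this function is the density of $\rho$.

*Step 2: the energy.* We have $E_n^{\rm int}=\alpha^{-1}\int e\,dy$ and $e\le C$. By (4.6), $E_n^{\rm int}\to\int\Pi(\rho)$. The load converges by narrow convergence.

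*Step 3: the flux where both species are present.* Pass to a subsequence with $J_n^s\rightharpoonup J^s$. By lower semicontinuity, $J^s$ is $\rho^s$ times a function in $L^2(\rho^s\,dx)$. Passing to the limit in (4.2) with (4.6) gives

$$\partial_x\Pi(\rho)=-J^+-J^-\qquad\text{in }(0,1).\tag{4.12}$$

Take a compact interval $I'\subset\{\rho^+\rho^->0\}$, and apply Lemma 4.4 on $\alpha$ times a slightly larger interval. By Lemma 4.1(iii) and (4.10), $\alpha\omega(\alpha\,\cdot)$ is bounded in $L^2(I')$. Hence $P^s(\alpha\,\cdot)$ converges to $p^s$ weakly in $H^1(I')$.

On $I'$, the function $\alpha[\zeta*(F^s\nu^s)](\alpha\,\cdot)$ is a mollification of $J_n^s$, up to negligible barrier terms. The second estimate of Lemma 4.4 therefore yields

$$J^s=-\rho^s\partial_xp^s\qquad\text{on }\{\rho^+\rho^->0\}.\tag{4.13}$$

*Step 4: the flux elsewhere.* Write $(u,v)=(\rho^+,\rho^-)$. On $\{u=0\}$ we have $J^+=0$. Let $I'\subset\{u>0\}$ be a compact interval. On $I'\cap\{v>0\}$, (4.13) gives

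$$(c_V^2-c_W^2)\,v\,\partial_xv=-c_VJ^-+c_W\frac vuJ^+\in L^2.$$

Since $v$ is continuous, it follows that $v^2\in H^1(I')$, with derivative zero a.e. on $\{v=0\}$. The identity

$$(p^+)^2=2c_V\Pi(u,v)-(c_V^2-c_W^2)v^2$$

and (4.12) now show that $p^+\in H^1(I')$. Almost everywhere on $I'\cap\{v=0\}$ we have $p^+=c_Vu$ and $J^-=0$. There the same identity gives $u\,\partial_xp^+=\partial_x\Pi=-J^+$.

The negative species is treated in the same way. The limit $J^s$ does not depend on the subsequence, which completes the proof of Proposition 3.2. ∎

## 5. Proof of Theorem 1.1

### 5.1. Part (a)

By (3.1), $\int_0^\infty n^{-1}|\dot x^n|^2dt\le C$. Hence the curves $\mu_n$ are uniformly $\frac12$-Hölder continuous when tested against Lipschitz functions, and $\int_0^TD_n\,dt\le C_T$.

By the theorems of Arzelà–Ascoli and Helly, we may pass to a subsequence along which $\mu_n(t)\rightharpoonup\rho(t)$ and $E_n(x^n(t))$ converges, for every $t$. For a.e. $t$, the discrete flux is

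$$j_n^s:=\frac1n\sum_i\dot x_i^s\,\delta_{x_i^s}=J_n^s-s\gamma_n^2\,\mu_n^s|_{(0,1)}.$$

By Fatou's lemma, $\liminf_nD_n(t)<\infty$ for a.e. $t$. For such $t$, Proposition 3.2 applies along every subsequence on which $D_n(t)$ is bounded. It shows that $\rho(t)$ is regular, that $\lim_nE_n(x^n(t))=E(\rho(t))$, and that $j_n^s(t)\rightharpoonup j^s(t)$ along each such subsequence. Such a subsequence can be chosen measurably in $t$, so $j^s$ is measurable. Lower semicontinuity gives

$$\mathcal D(\rho(t))\le\liminf_{n\to\infty}n^{-1}|\dot x^n(t)|^2.$$

Together with (3.1) and Fatou's lemma, this proves the energy inequalities. Since $E$ is narrowly lower semicontinuous, we also get $\rho(t)\in L^2$ for all $t$, and

$$E(\rho_\circ)\le\liminf_{n\to\infty}E_n(x^n(0)).\tag{5.1}$$

Let $\varphi\in C^1([0,T]\times[0,1])$, and set $X_n(t)=\int\partial_x\varphi\,dj_n^s$ and $X(t)=\int\partial_x\varphi\,j^s\,dx$. These functions are bounded in $L^2(0,T)$. For each $k$, we have $(X_n-X)\mathbf 1_{\{D_n\le k\}}\to0$ a.e., while $|\{D_n>k\}|\le C_T/k$. Hence $X_n\to X$ in $L^1(0,T)$. Passing to the limit in the continuity equation for $(\mu_n^s,j_n^s)$ gives (3.2).

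### 5.2. Part (b)

Let $\rho$ be any limit from part (a). We mark quantities associated with $\bar\rho$ by a bar, and choose $\delta>0$ with $\bar\rho^\pm\ge3\delta$. Set

$$\mathcal R=\int\Pi(\rho-\bar\rho)=E(\rho)-E(\bar\rho)-\sum_s\int\bar q^s(\rho^s-\bar\rho^s).$$

By approximation, the Lipschitz function $\bar q^s$ may be used in (3.2). Combining this with (3.3) for $t_1=0$, we obtain $\mathcal R(t)\le\int_0^tY$ for a.e. $t$, where

$$Y=-\mathcal D(\rho)-\sum_s\int j^s\,\partial_x\bar q^s-\sum_s\int\partial_t\bar\rho^s\,(p^s-\bar p^s).$$

We show that $Y\le C\mathcal R$. First, we always have $Y\le C_*-\frac12\mathcal D(\rho)$ for a constant $C_*$, so we may assume $\mathcal D(\rho)\le2C_*$.

If $\rho^\pm\ge\delta$ on $(0,1)$, then $p^s\in H^1(0,1)$. The equation for $\bar\rho$ and Young's inequality give

$$Y=-\sum_s\int\Big(\rho^s|\partial_x(p^s-\bar p^s)|^2+(\rho^s-\bar\rho^s)\,\partial_x\bar q^s\,\partial_x(p^s-\bar p^s)\Big)\le C\mathcal R.$$

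Otherwise, $m=\min(\rho^+,\rho^-)$ is below $\delta$ somewhere. Then either $m\le2\delta$ everywhere, or there is an interval on which $m$ stays in $[\delta,2\delta]$ and passes from one endpoint to the other. On that interval $\int|\partial_x\rho|^2\le C(1+\mathcal D)\le C$, so its length is bounded below. In both cases $\mathcal R\ge c>0$, and so $Y\le C_*\le C\mathcal R$.

Gronwall's lemma gives $\rho=\bar\rho$.

### 5.3. Part (c)

We first show that a regular pair $\rho=(u,v)$ with $j^\pm=0$ minimises $E$ for its masses. On $\{uv>0\}$ we have $u'=-v'=-\gamma^2/(c_V-c_W)\le0$.

Consider a component of $\{u>0\}$. Once $v$ is positive in this component, it stays positive up to the right endpoint. Before that point, $v=0$ and $c_Vu'=-\gamma^2$. Hence $u$ is non-increasing on the component, which by continuity must start at $0$. Thus $u$ is non-increasing on $(0,1)$, and by symmetry $v$ is non-decreasing.

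Consequently $q^+$ is constant on $\{u>0\}$, and to the right of this set $q^+=c_Wv+\gamma^2x$ is non-decreasing. So $q^+$ attains its minimum on $\{u>0\}$, and likewise $q^-$ on $\{v>0\}$. As $E$ is strictly convex, $\rho$ is the unique minimiser.

Now let $t_n\to\infty$. By (3.1), there are times $t_n'\le t_n$ with $n^{-1}|\dot x^n(t_n')|^2\le C/t_n$. By Proposition 3.2, every limit of $\mu_n(t_n')$ is regular and has zero flux, and $E_n(x^n(t_n'))\to\min E$. Therefore $\limsup_nE_n(x^n(t_n))\le\min E$. Applying (5.1) to the data $x^n(t_n)$ shows that every limit of $\mu_n(t_n)$ is the minimiser. ∎

## 6. Non-convergence for $\alpha_n\ge C_0n/\log n$

In this section $V$ and $W=W_a$ are the wall potentials, and $b_k\in\{\pm1\}$ is the sign of the $k$-th particle from the left.

### 6.1. Stability of the alternating lattice

The alternating lattice with spacing $h$ has energy per particle

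$$e_*(h)=\sum_{m\ge1}\big[W((2m-1)h)+V(2mh)\big].$$

Let $(y_k,b_k)_{k\in\mathbb Z}$ be an ordered configuration containing both signs, with $y_{k+N}=y_k+Nh$ and $b_{k+N}=b_k$. With $\ell(t)=\min(t^2,|t|)$, define its *defect* by

$$\Delta=\sum_{k=1}^N\big[\ell(t_k)+\mathbf 1_{\{b_k=b_{k+1}\}}\big],\qquad t_k=\frac{y_{k+1}-y_k}h-1.$$

**Lemma 6.1.** *There is $C_1=C_1(a)$, and for every $h_0$ there is $c>0$, such that for $0<h\le h_0$,*

$$\sum_{k=1}^N\sum_{l>k}V_{kl}(y_l-y_k)\ge Ne_*(h)+ce^{-C_1/h}\Delta.$$

*Proof.* Split the energy into the $W$-energy of all pairs and the $U$-energy of pairs of equal sign, where $U=V-W$. By Lemma A.1, the first part is at least $N\sum_{m\ge1}W(mh)+ce^{-C_1/h}\sum_k(t_k)_-^2$.

Let $d_k^m$ be the distance from $y_k$ to the $m$-th next particle of the same sign. Each species contributes $mNh$ to $\sum_kd_k^m$, so $\sum_k(d_k^m-2mh)=0$. We bound $U(d_k^m)$ from below by the tangent at $2mh$. For $m=1$ we also use $U''\ge c/h^2$ on $(0,3h]$. With $u_k=d_k^1/h-2$, the second part is then at least $N\sum_{m\ge1}U(2mh)+c\sum_k\ell(u_k)$.

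It remains to bound $\Delta$ by a multiple of $\Delta'=\sum_k[(t_k)_-^2+\ell(u_k)]$. A maximal run $b_k=\dots=b_{k+j-1}$ with $j\ge2$ lies in a single gap of the other species. Hence

$$2(j-1)=u_{k-1}-\sum_{i=k}^{k+j-2}u_i-t_{k-1}-t_{k+j-1}\le\sum_{i=k-1}^{k+j-2}|u_i|+(t_{k-1})_-+(t_{k+j-1})_-.$$

Apply $x\le\frac18+8\ell(x)$ to the $j+2$ terms on the right, and sum over the runs. This gives $\sum_k\mathbf 1_{\{b_k=b_{k+1}\}}\le C\Delta'$. Finally, $t_k\le|u_k|+(t_{k+1})_-+\mathbf 1_{\{b_k=b_{k+1}\}}$, so $\sum_k\ell(t_k)\le C\Delta'$ as well. ∎

### 6.2. Proof of Theorem 1.2

Let $h=\alpha_n/n$ and $C_0=300C_1$. For large $n$, the coefficient of $\Delta$ in Lemma 6.1 is then at least $n^{-1/100}$ for all spacings in $[h/2,2h]$. We write $A\lesssim B$ if $A\le(\log n)^CB$ for large $n$.

*Step 1: a constrained problem.* In the variables $y=\alpha x$, and up to a constant depending only on $n^-$,

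$$\frac{n^2}{\alpha}E_n=H+\lambda\sum_kb_ky_k,\qquad H=\sum_{k<l}V_{kl}(y_l-y_k),\qquad\lambda=\frac{\gamma_n^2n}{\alpha^2}\lesssim\frac1n.$$

Let $k_0=\lfloor n^{1/4}\rfloor$. Let $\mathcal C$ be the set of configurations $0\le y_1\le\dots\le y_n\le\alpha$ whose signs $b_{k_0},\dots,b_{n-k_0}$ alternate. The other signs are free.

Put $B_k=b_1+\dots+b_k$, $\beta=B_{k_0}-b_{k_0}/2$, $y_0=0$ and $y_{n+1}=\alpha$. Summation by parts gives

$$Z:=-\lambda\sum_{k=0}^n(B_k-\beta)(y_{k+1}-y_k)=\lambda\sum_kb_ky_k+\lambda\alpha(\beta-B_n).\tag{6.1}$$

Let $(y,b)$ minimise $H+Z$ over $\mathcal C$. A minimiser exists by compactness and lower semicontinuity.

*Step 2: the minimiser has few defects.* Extend a configuration periodically with period $nh_1:=\alpha+\log^2n$, and let $\Delta$ be the defect of the extension. Different periods interact with total energy $o(1)$. Also $|e_*'|\lesssim1$ on $[h/2,2h]$, so $n|e_*(h_1)-e_*(h)|\lesssim1$. By Lemma 6.1, every configuration containing both signs satisfies

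$$H\ge ne_*(h)+n^{-1/100}\Delta-(\log n)^C.\tag{6.2}$$

In $\mathcal C$ we have $|B_k-\beta|\le k_0+1$ for all $k$, and $B_k-\beta=b_k/2$ for $k_0\le k\le n-k_0$. Hence $|\sum_k(B_k-\beta)|\le Ck_0^2$. Furthermore, $\sum_k|t_k|\le\sqrt{n\Delta}+\Delta$, and the two outer gaps in (6.1) are $\lesssim1+\Delta$. Therefore

$$|Z|\lesssim n^{-1}\big(k_0^2+k_0\sqrt{n\Delta}+k_0\Delta\big)\lesssim n^{-1/4}(1+\Delta)\qquad\text{on }\mathcal C.\tag{6.3}$$

The alternating configuration $y_k=kh$ has $H\le ne_*(h)$ and $\Delta\lesssim1$. Comparing with it, we find that the minimiser satisfies

$$\Delta\lesssim n^{1/100},\qquad|Z|\lesssim n^{-6/25},\qquad|H-ne_*(h)|\lesssim1.\tag{6.4}$$

*Step 3: surgery.* Let $m=\lceil\log^3n\rceil$. By (6.4) and the pigeonhole principle, there are windows

$$[k_1-m,k_1+m]\subset[1,k_0-1],\qquad[k_2-m,k_2+m]\subset[n-k_0+1,n-1]$$

whose contribution to $\Delta$ is $\lesssim n^{-6/25}$. In these windows the signs alternate and $|t_k|\lesssim n^{-3/25}$. Taking the second window one index longer and shifting $k_2$ if necessary, we may assume $b_{k_2}=b_{k_1}$.

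Put $N=k_2-k_1$ and $h_2=(y_{k_2}-y_{k_1})/N$. Then $|h_2/h_1-1|\lesssim n^{1/200-1/2}$. Define $(y',b')\in\mathcal C$ as follows:

- The particles with $k\le k_1$ are unchanged.
- The particles with $k_1\le k\le k_2$ form the alternating lattice with spacing $h_2$.
- The particles with $k\ge k_2$ keep their positions, and their signs are multiplied by $(-1)^N$.

Its defect is $\lesssim n^{1/100}$, so $|Z'|\lesssim n^{-6/25}$ by (6.3).

Let $H^{\rm per}$ be the energy per period of the periodic extension of $(y_k,b_k)_{k_1\le k<k_2}$ with period $Nh_2$. We claim that

$$\big|(H-H')-\big(H^{\rm per}-Ne_*(h_2)\big)\big|\lesssim n^{-3/25}.\tag{6.5}$$

To see this, write each of the four energies as a sum over $k$ of the interactions of particle $k$ with the particles $l>k$. Pairs with $k,l\le k_1$ or $k,l\ge k_2$ cancel between $H$ and $H'$. Pairs with $k_1\le k<l\le k_2$ cancel between $H$ and $H^{\rm per}$, and between $H'$ and $Ne_*(h_2)$. Only pairs with $k<k_1<l$ or $k<k_2<l$ remain.

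If such a pair is not contained in one window, its distance is at least $mh_1/2\ge c\log^2n$. All these pairs together contribute less than any power of $n$. If the pair is contained in a window, then its relative sign is the same in the configurations being compared. Its distances are at least $h_1/2$ and differ by $\lesssim n^{-3/25}$. There are $\lesssim1$ such pairs, and $|f|+|w|\lesssim1$ on $[h_1/2,\infty)$. This proves (6.5).

By minimality, $H-H'\le Z'-Z\lesssim n^{-6/25}$. So (6.5) and Lemma 6.1 show that the defect of the periodic extension of the middle part is $\lesssim n^{1/100-3/25}\to0$. In particular,

$$y_{k+1}-y_k\ge h_2/2>0\qquad\text{for }k_0-1\le k\le n-k_0.$$

*Step 4: conclusion.* A small displacement of the particles in $[0,\alpha]$ can therefore only reorder particles with $k<k_0$ among themselves, and likewise those with $k>n-k_0$. After reordering, the configuration is still in $\mathcal C$, with the same $\beta$ and $B_n$. By (6.1), $x^n=y/\alpha$ is a local minimiser of $E_n$.

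By (6.4), $\max_k|y_k-kh|=o(\alpha)$. All but $2k_0$ of the signs alternate, so $\mu_n\rightharpoonup\rho_{\rm mix}$.

Finally, (6.2) and (6.4) show that $E_n^{\rm int}(x^n)$ exceeds the interaction energy of a recovery sequence for $\rho_{\rm mix}$ by at most $o(1)$. If $\alpha_n/n$ converges, the $\Gamma$-convergence in [vM18, Thm. 1.1] then implies that $x^n$ is itself a recovery sequence. ∎

### 6.3. Proof of Corollary 1.3

(i) Sufficiency is Theorem 1.1. Conversely, suppose that $\alpha_n\log n\ge cn$ along a subsequence. Choose $m\in(0,1)$ with $2C_0m<c$, and let $N=\lfloor mn\rfloor$. Then $C_0N/\log N\le\alpha_n\ll N$ for large $n$ in this subsequence.

For $N$ particles, $E_n$ equals $(N/n)^2$ times the energy $E_N$ with parameters $\alpha_n$ and $\gamma_n^2n/N$. The proof of Theorem 1.2 thus gives well-prepared stationary solutions with limit $\rho^\pm\equiv m/2$. This limit violates (3.2) for $\varphi=x$, because $j^\pm=\mp\gamma^2m/2\ne0$.

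(ii) In this regime the $\Gamma$-limit $E$ is (1.3) with $\Pi$ replaced by a finite symmetric function $\psi$, which does not depend on $\gamma$ [vM18, Thm. 1.1]. Let $\rho_\tau$ equal $(1,0)$ on $(0,\tau)$, $(0,1)$ on $(1-\tau,1)$, and $\rho_{\rm mix}$ in between. It is obtained from $\rho_{\rm mix}$ by moving mass over distances at most $\tau$, and

$$E(\rho_\tau)-E(\rho_{\rm mix})=2\tau\big(\psi(1,0)-\psi(\tfrac12,\tfrac12)\big)-\gamma^2\tau(1-\tau).$$

So the slope at $\rho_{\rm mix}$ is positive if $\gamma^2>2(\psi(1,0)-\psi(\frac12,\frac12))$. Theorem 1.2 provides the stationary solutions. ∎

## Appendix A. A quantitative linear programming bound

**Lemma A.1.** *For periodic configurations as in §6.1, and with constants as in Lemma 6.1,*

$$\sum_{k=1}^N\sum_{l>k}W_a(y_l-y_k)\ge N\sum_{m\ge1}W_a(mh)+ce^{-C_1/h}\sum_{k=1}^N(t_k)_-^2.$$

Without the last term, this follows from the universal optimality of $\mathbb Z$ [CK07, §9]. We use the Hermite interpolation method of that paper and keep the remainder.

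*Proof. Step 1: Gaussians.* Let $\tau_1,\tau_2,\dots$ be independent exponential random variables with rates $\lambda_{2k-1}=\lambda_{2k}=(kh)^2$. Set

$$T_j=\sum_{i>j}\tau_i,\qquad\Omega_j(r)=\prod_{i>j}\Big(1-\frac{r^2}{\lambda_i}\Big),\qquad\text{so that}\qquad\Omega_0(r)=\Big(\frac{\sin(\pi r/h)}{\pi r/h}\Big)^2.$$

For $\sigma>0$ and $|r|<h$, we have $e^{-\sigma r^2}=\Omega_0(r)\,\mathbb E\,e^{r^2(T_0-\sigma)}$. On the event $A_j=\{T_j\le\sigma<T_{j-1}\}$, lack of memory shows that $T_0-\sigma$ has the law of $\tau_1+\dots+\tau_j$. Hence

$$e^{-\sigma r^2}=g_\sigma(r)+R_\sigma(r),\qquad g_\sigma=\sum_{j\ge1}\mathbb P(A_j)\,\Omega_j,\qquad R_\sigma(r)=\Omega_0(r)\,\mathbb E\big[e^{-r^2(\sigma-T_0)};\,T_0\le\sigma\big].$$

All terms are entire, so this identity holds for all $r$. On $\mathbb R$ we have $0\le R_\sigma\le\Omega_0$.

By Cauchy's beta integral, $\prod_{k>m}(1-r^2/(kh)^2)$ is the characteristic function of the probability density proportional to $\cos^{2m}(h\xi/2)$ on $|\xi|\le\pi/h$. Each $\Omega_j$ is a product of two such functions. Since also $g_\sigma=O(r^{-2})$, the transform $\hat g_\sigma$ is continuous and non-negative, and it vanishes for $|\xi|\ge2\pi/h$. Poisson summation gives

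$$\sum_{k=1}^N\sum_{l\in\mathbb Z}g_\sigma(y_l-y_k)=\frac1{Nh}\sum_{j\in\mathbb Z}\hat g_\sigma\Big(\frac{2\pi j}{Nh}\Big)\Big|\sum_{k=1}^Ne^{2\pi ijy_k/(Nh)}\Big|^2\ge\frac Nh\,\hat g_\sigma(0)=N\sum_{m\in\mathbb Z}g_\sigma(mh).$$

We remove the diagonal terms and use that $R_\sigma(mh)=0$ for $m\ne0$. Since $\Omega_0(r)\ge(1-r/h)^2$ on $[0,h]$, we obtain

$$\sum_{k=1}^N\sum_{l>k}e^{-\sigma(y_l-y_k)^2}\ge N\sum_{m\ge1}e^{-\sigma m^2h^2}+e^{-\sigma h^2}\,\mathbb P(T_0\le\sigma)\sum_k(t_k)_-^2.\tag{A.1}$$

Moreover, $\mathbb E\,e^{-tT_0}=1/\Omega_0(i\sqrt t)\ge e^{-2\pi\sqrt t/h}$. Taking $t=16\pi^2$, we find for $\sigma\ge1/h$ that

$$\mathbb P(T_0\le\sigma)\ge\mathbb E\,e^{-tT_0}-e^{-t\sigma}\ge e^{-8\pi^2/h}-e^{-16\pi^2/h}\ge ce^{-8\pi^2/h}.\tag{A.2}$$

*Step 2: $W_a$ as a mixture of Gaussians.* With $t=r^2$,

$$-\frac{dW_a}{dt}=\frac a{\cosh2r+a}+\frac{1-a^2}{(\cosh2r+a)^2}.$$

As a function of $t$, $\cosh2r+a$ is entire of order $\frac12$ and has only negative zeros. By Hadamard's theorem it equals $(1+a)\prod_k(1+t/c_k)$ with $c_k>0$.

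Hence $-dW_a/dt$ is a positive multiple of $\mathbb E\,e^{-tY}$, where $Y$ is the sum of an exponential variable of rate $c_1$ and an independent non-negative variable. Integrating in $t$ gives

$$W_a(r)=\int_0^\infty e^{-\sigma r^2}\,d\mathfrak m(\sigma),\qquad d\mathfrak m=c\,\sigma^{-1}\,\mathbb P(Y\in d\sigma).$$

The exponential summand ensures that $\mathfrak m([\sigma,\sigma+1])\ge ce^{-C\sigma}$ for all $\sigma\ge\sigma_0$, with constants depending only on $a$.

Integrate (A.1) against $\mathfrak m$, keeping the last term only for $\sigma\in[\sigma_0+1/h,\ \sigma_0+1/h+1]$. On this range $e^{-\sigma h^2}\ge c(h_0)$, and (A.2) gives the claim. ∎
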